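\documentclass[review]{elsarticle}

\usepackage{amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{A Short Proof that Active Time Scheduling is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In active time scheduling, preemptible jobs with release times and deadlines share a machine that processes at most $b$ jobs per time slot, and the cost of a schedule is the number of slots it uses. Saha and Purohit proved this problem NP-complete by encoding Balanced SAT with variable, clause and copy gadgets. We give a short reduction directly from Clique. It uses only two kinds of jobs: jobs that need exactly half of their window, and unit jobs fixed to the first or the last slot. A clique is recovered from a schedule by adding up three processing times.
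\end{abstract}

\end{frontmatter}

\section{Introduction}

A machine that draws the same power whatever its load should do its work in as few time slots as possible. The \emph{active time scheduling} problem of Chang, Gabow and Khuller~\cite{CGK} captures this goal. Each job needs a given number of slots from a given window, each slot holds at most $b$ jobs, and we pay for every slot that is used.

Several 2-approximation algorithms are known~\cite{CKM,KK,CW}, and we are aware of two proofs of NP-hardness. The first, by Saha and Purohit~\cite{SP}, reduces SAT to Balanced SAT and then simulates the formula with variable, clause and copy gadgets. The second, by Cao et al.~\cite{Cao}, reduces Set Cover to an intermediate problem on vectors, Prefix Sum Cover, and reduces that problem to scheduling. This paper gives a simpler proof of the theorem of Saha and Purohit.

\begin{theorem}\label{thm:main}
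The active time scheduling problem is NP-complete, whether its numbers are written in binary or in unary.
\end{theorem}

We reduce from Clique. Each edge gets a job whose window is a prefix of the timeline, and each vertex gets a job whose window is a suffix. When the vertex is an endpoint of the edge, a third job spans the gap between the two windows. These three jobs together need all but one of the slots we can afford. So if the edge job avoids the first slot, the vertex job must use the last. We leave just enough room in these two slots that at least $\binom{k}{2}$ edge jobs avoid the first and at most $k$ vertex jobs use the last, and this forces a clique of size $k$. Section~\ref{sec:problem} defines the two problems, Section~\ref{sec:reduction} gives the reduction, and Section~\ref{sec:proof} proves it correct.

\subsection{Other Related Work}

The closest work is~\cite{SP}. From its copy gadget we take the chain of jobs that tiles the timeline, the two partly filled end slots, one of which the chain must use, and the encoding of a choice by one of two adjacent slots. We add two observations. First, once different chains share their first and last jobs, the two end slots alone encode a hard problem. This removes the clause gadgets and the need to keep copies of a variable consistent. Second, a chain must use an end slot simply because of its total processing time. This removes the variable gadgets and the need to determine which interior slots are active.

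Asking for $\binom{k}{2}$ edge jobs that involve only $k$ vertex jobs is a classical device in scheduling with precedence constraints~\cite{GJ,LRK}. Albers and van der Heijden~\cite{AH} represent the arcs of a digraph by jobs running between pairs of slots, to prove hardness of a weighted throughput variant in which jobs may be rejected. The proof of Cao et al.~\cite{Cao} also establishes hardness for laminar windows, a restriction that neither~\cite{SP} nor the present paper addresses.

\section{Model and Preliminaries}
\label{sec:problem}

Time slots are indexed by integers, and $[r,d]$ denotes the slots $r,r+1,\dots,d$.

\begin{definition}[Active Time Scheduling Problem]
The input is a batch size $b$, a target cost $t$, and a list of jobs. Job $j$ has a processing time $p_j$ and a \emph{window} $[r_j,d_j]$ from its release time to its deadline. All these numbers are integers. A \emph{schedule} assigns each job $j$ to $p_j$ distinct slots of its window, with at most $b$ jobs in any slot. A slot is \emph{active} if some job is assigned to it. The question is whether some schedule has at most $t$ active slots.
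\end{definition}

For unary input, the schedule itself certifies membership in NP. For binary input we compress it in the standard way. Cut the timeline before every release time and after every deadline. For each resulting block $I$, record the number $a_I\le |I|$ of active slots and the number $y_{jI}\le a_I$ of slots given to each job $j$, where $y_{jI}=0$ if $I$ is outside the window of $j$. The verifier checks these conditions, together with $\sum_I y_{jI}=p_j$, $\sum_j y_{jI}\le b\,a_I$ and $\sum_I a_I\le t$. Any nonnegative integers that pass yield a schedule by McNaughton's wrap-around rule~\cite{McN}: list the units of work in $I$ job by job, and deal them out cyclically to $a_I$ slots of $I$. No job gets the same slot twice, and no slot gets more than $b$ jobs.

For hardness we use the following problem, which is NP-complete~\cite{Karp}.

\begin{definition}[Clique]
Given a simple graph $G$ with $n$ vertices and $m$ edges, and an integer $k$, decide whether $G$ has $k$ pairwise adjacent vertices.
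\end{definition}

We assume $2\le k\le n$ and $\binom{k}{2}\le m$, since all other instances are trivial.

\section{Reduction}
\label{sec:reduction}

Let $(G,k)$ be an instance of Clique. Identify the edges with the numbers $1,\dots,m$ and the vertices with the numbers $m+1,\dots,m+n$, and let $H=m+n+1$. The timeline is $[1,2H]$, with first slot $L=1$ and last slot $R=2H$. The target cost and the batch size are
\[
t=H+1 \qquad\text{and}\qquad b=3m+n.
\]

\subsection{Graph jobs}

For $0\le i<j\le H$, let $J(i,j)$ denote a job with window $[2i+1,\,2j]$ and processing time $j-i$. We create
\begin{itemize}
\item the job $J(0,e)$ for every edge $e$;
\item the job $J(e,v)$ for every edge $e$ and each of its two endpoints $v$;
\item the job $J(v,H)$ for every vertex $v$.
\end{itemize}
These are the \emph{graph jobs}; see Fig.~\ref{fig:chain}. There are exactly $b$ of them.

\begin{figure}[ht]
\centering
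\begin{tikzpicture}[font=\small]
\draw[fill=gray!25] (0,0) rectangle (0.5,0.5);
\draw[fill=gray!25] (10,0) rectangle (10.5,0.5);
\draw (0,0) rectangle (10.5,0.5);
\draw (3,0) -- (3,0.5);
\draw (7,0) -- (7,0.5);
\node at (0.25,0.25) {$L$};
\node at (10.25,0.25) {$R$};
\draw[<->] (0.03,0.8) -- node[above] {$J(0,e)$} (2.97,0.8);
\draw[<->] (3.03,0.8) -- node[above] {$J(e,v)$} (6.97,0.8);
\draw[<->] (7.03,0.8) -- node[above] {$J(v,H)$} (10.47,0.8);
\node[below] at (1.5,0) {$[1,\,2e]$};
\node[below] at (5,0) {$[2e+1,\,2v]$};
\node[below] at (8.75,0) {$[2v+1,\,2H]$};
\end{tikzpicture}
\caption{The three jobs for an edge $e$ and an endpoint $v$. Their windows partition the timeline, and each job needs half of its window.}
\label{fig:chain}
\end{figure}

\subsection{Filling L and R}

We add $b-m+\binom{k}{2}$ unit jobs with window $[L,L]$ and $b-k$ unit jobs with window $[R,R]$. Both numbers lie between $1$ and $b$. Thus $L$ and $R$ are active in every schedule, $L$ has room for $m-\binom{k}{2}$ graph jobs, and $R$ has room for $k$ graph jobs.

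The instance has $O(m+n)$ jobs and all its numbers are $O(m+n)$, so it can be written down in polynomial time, even in unary.

\section{Proof}
\label{sec:proof}

We show that $G$ has a clique of size $k$ if and only if there is a schedule with at most $H+1$ active slots.

\subsection{Clique solution to Scheduling solution}

Let $X$ consist of the $k$ vertices and the $\binom{k}{2}$ edges of a clique. We use only the $H+1$ slots $s_0<s_1<\dots<s_H$, where $s_0=L$, $s_H=R$, and for $0<i<H$,
\[
s_i=\begin{cases}2i & \text{if } i\in X,\\ 2i+1 & \text{if } i\notin X.\end{cases}
\]
Say that $J(i,j)$ runs \emph{early} if it uses $s_i,\dots,s_{j-1}$, and \emph{late} if it uses $s_{i+1},\dots,s_j$. Either way it gets $j-i$ slots. For an edge $e$, run $J(0,e)$ and both jobs $J(e,v)$ late if $e\in X$, and early otherwise. For a vertex $v$, run $J(v,H)$ late if $v\in X$, and early otherwise. The remaining jobs are fixed to $L$ and $R$.

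\paragraph{Verifying the windows}
An early run of $J(i,j)$ lies in $[2i+1,2j]$ if $s_i=2i+1$, that is, if $i\notin X$. Every job we run early satisfies this. A late run lies in the window if $s_j=2j$, that is, if $j\in X$ or $j=H$. Every job we run late satisfies this, because the endpoints of an edge in $X$ are in $X$.

\paragraph{Verifying the batch size}
The graph jobs at $L$ are the $m-\binom{k}{2}$ jobs $J(0,e)$ with $e\notin X$. The graph jobs at $R$ are the $k$ jobs $J(v,H)$ with $v\in X$. Both groups fit. Any other slot holds only graph jobs, of which there are $b$ in total.

\subsection{Scheduling solution to Clique solution}

Take a schedule with at most $H+1$ active slots. Let $F$ be the set of edges $e$ such that $J(0,e)$ does not use $L$, and let $K$ be the set of vertices $v$ such that $J(v,H)$ uses $R$. The room left at $L$ and $R$ gives
\[
|F|\ge\binom{k}{2} \qquad\text{and}\qquad |K|\le k.
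\]

Let $e\in F$ and let $v$ be an endpoint of $e$. The jobs $J(0,e)$, $J(e,v)$ and $J(v,H)$ have disjoint windows, so together they use
\[
e+(v-e)+(H-v)=H
\]
distinct active slots. The active slot $L$ is not among these, since $e\in F$. Hence they use every other active slot, and in particular $R$. Of the three, only $J(v,H)$ can use $R$, so $v\in K$.

Thus at least $\binom{k}{2}$ edges have both endpoints in $K$, a set of at most $k$ vertices. So $K$ is a clique of size $k$, and Theorem~\ref{thm:main} follows. \qed

\section{Conclusion}

The reduction shows that competition for just two slots makes active time scheduling strongly NP-hard: every slot other than $L$ and $R$ lies in at most $b$ windows, so its capacity plays no role. As in~\cite{SP}, the batch size grows with the input. The argument does not address the questions raised there about constant batch sizes and the best achievable approximation ratio.

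\begin{thebibliography}{99}

\bibitem{CGK}
J.~Chang, H.~N. Gabow, S.~Khuller, A model for minimizing active processor time, Algorithmica 70 (2014) 368--405.

\bibitem{CKM}
J.~Chang, S.~Khuller, K.~Mukherjee, LP rounding and combinatorial algorithms for minimizing active and busy time, Journal of Scheduling 20 (2017) 657--680.

\bibitem{KK}
S.~Kumar, S.~Khuller, Brief announcement: A greedy 2 approximation for the active time problem, in: Proc.\ SPAA 2018, pp.~347--349.

\bibitem{CW}
G.~C\u{a}linescu, K.~Wang, A new LP rounding algorithm for the active time problem, Journal of Scheduling 24 (2021) 543--552.

\bibitem{SP}
S.~Saha, M.~Purohit, NP-completeness of the active time scheduling problem, arXiv:2112.03255 (2021).

\bibitem{Cao}
N.~Cao, J.~T. Fineman, S.~Li, J.~Mestre, K.~Russell, S.~W. Umboh, Nested active-time scheduling, in: Proc.\ ISAAC 2022, LIPIcs 248, pp.~36:1--36:16; arXiv:2207.12507.

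\bibitem{GJ}
M.~R. Garey, D.~S. Johnson, Computers and Intractability: A Guide to the Theory of NP-Completeness, W.~H. Freeman, 1979.

\bibitem{LRK}
J.~K. Lenstra, A.~H.~G. Rinnooy Kan, Complexity of scheduling under precedence constraints, Operations Research 26 (1978) 22--35.

\bibitem{AH}
S.~Albers, G.~W. van der Heijden, Scheduling to maximize weighted throughput with an active-time budget, arXiv:2608.29418 (2026).

\bibitem{McN}
R.~McNaughton, Scheduling with deadlines and loss functions, Management Science 6 (1959) 1--12.

\bibitem{Karp}
R.~M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum Press, 1972, pp.~85--103.

\end{thebibliography}

\end{document}
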